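\documentclass[aps,pra,onecolumn,amsmath,amssymb,longbibliography]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{Fast control of a Tonks--Girardeau gas in anharmonic traps without an orthogonality catastrophe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shortcuts to adiabaticity (STA) for the Tonks--Girardeau gas are exact when the trap is only rescaled. For other changes of an anharmonic trap one relies on variational protocols, whose many-body fidelity $\cF$ has been found to fall with the particle number $N$. Here we construct a smooth local potential that connects two traps of general shape in any prescribed time, and we prove that it gives $1-\cF\le C/N^2$ for the exact many-body dynamics. In units set by the Fermi energy the protocol does not depend on $N$, and it is obtained from one ordinary differential equation. We also find the large-$N$ fidelity of every smooth $N$-independent protocol, which shows that perfect control of the mean-field density and velocity is not sufficient. Finally, we prove that in a fixed quadratic-plus-quartic trap a smooth ramp of the frequency alone, of any fixed duration, has an infidelity that decays faster than every power of $N$.
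\end{abstract}

\maketitle

\section{Introduction}

Ultracold atoms can be held in optical potentials that are shaped in both space and time, which makes them a natural setting for the control of correlated quantum states. A basic task is to carry a gas from the ground state of one trap to that of another before noise and losses degrade it. Shortcuts to adiabaticity (STA) do this by allowing excitations during the process and removing them at its end \cite{Chen2010,Review}, and they have been demonstrated with condensates and one-dimensional Bose gases \cite{Schaff,Rohringer}.

For many particles the known exact and local STAs rest on scale invariance, which requires the final trap to be a dilated and translated copy of the initial one \cite{delCampo2011,Deffner}. Without this symmetry one turns to approximate methods \cite{Sels}, and small errors in the individual orbitals can add up to an orthogonality catastrophe \cite{Anderson}. The Tonks--Girardeau (TG) gas of impenetrable bosons \cite{Girardeau} is a standard test case. Xu \emph{et al.} studied shortcuts for it that are designed for a single orbital \cite{Xu}. Hasan \emph{et al.} \cite{Hasan} used the quintic mean-field equation \cite{Kolomeisky} to design variational ramps for the trap $\frac12\omega^2(t)(x^2+\gamma x^4)$. Their ramps are exact for $\gamma=0$. For $\gamma>0$ their simulations show a clear gain over other ramps, but the fidelity still decreases for short durations and with growing particle number $N$.

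A second line of work concerns a single particle. Building on the fast-forward method \cite{Masuda}, Jarzynski \emph{et al.} found a local potential that takes one classical energy shell to another in any time \cite{Jarzynski}. It does not in general preserve the uniform distribution of the angle variable on the shell. Patra and Jarzynski showed that this distortion produces sidebands when the potential is applied to an excited quantum state, and argued that they survive in the semiclassical limit \cite{Patra}.

In this work we show that the distortion can be removed exactly, and that removing it on the Fermi contour alone is enough to control the whole $N$-body state. The resulting STA works for any duration and has an infidelity of at most $C/N^2$. To our knowledge it is the first local shortcut beyond scale invariance whose many-body fidelity is proved to approach one as the gas grows. The paper is arranged as follows. Section~\ref{sec:system} introduces the model and the semiclassical results we use. In Section~\ref{sec:sta} we construct the shortcut, prove the bound and compare with other protocols. We then return to the exact setting of Ref.~\cite{Hasan}, where only $\omega(t)$ can be varied, and show that the orthogonality catastrophe can be avoided there as well. We conclude in Section~\ref{sec:conclusion}.

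\section{System}
\label{sec:system}

We consider $N$ bosons on a line with infinitely strong contact repulsion. The Bose--Fermi mapping \cite{Girardeau} preserves overlaps and turns their state into a Slater determinant of $N$ orbitals. We choose units in which the cloud size, the Fermi energy and the period of motion at the Fermi energy are of order one. The orbitals then obey
\begin{equation}
 ih\,\partial_t\varphi=\hat H(t)\varphi,\qquad
 \hat H(t)=-\frac{h^2}{2}\partial_x^2+V(x,t),\qquad h=\frac1N .
 \label{eq:schr}
\end{equation}
By a protocol we mean a smooth potential $V(x,t)$ that goes from $V_0$ at $t=0$ to $V_f$ at $t=T$, and which outside a bounded interval is a polynomial in $x$ of fixed even degree with positive leading coefficient. We write $U$ for its propagator from $0$ to $T$, and $\Phi$ for the corresponding classical flow of $H=p^2/2+V$.

The trap $\frac12\omega^2(x^2+\gamma x^4)$ of Ref.~\cite{Hasan} is given in oscillator units, $\hbar=m=\omega_0=1$. To bring it to the form \eqref{eq:schr}, define $\kappa\in(0,1]$ by $\gamma N=(1-\kappa)\kappa^{-3/2}$, and measure lengths in units of $(\kappa N^2)^{1/4}$ and times in units of $\sqrt\kappa$. This gives
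\begin{equation}
 V=\tfrac12\omega^2\left[\kappa x^2+(1-\kappa)x^4\right],\qquad
 t_f=\sqrt\kappa\,T\le(\gamma N)^{-1/3}\,T ,
 \label{eq:quartic}
\end{equation}
where $t_f$ is the duration in oscillator units. The inequality becomes an asymptotic equality for $\gamma N\to\infty$.

For $j=0,f$ the Thomas--Fermi density is $\rho_j=\pi^{-1}[2(\mu_j-V_j)]_+^{1/2}$, with $\mu_j$ fixed by $\int\rho_j\,dx=1$. Our only assumption on the shape of the traps is that $V_j(x)=\mu_j$ has exactly two solutions, at which $V_j'\neq0$. We call such traps admissible. They include all traps \eqref{eq:quartic}, asymmetric traps, and multiple wells with barriers below $\mu_j$. The Fermi contour $\Gamma_j=\{H_j=\mu_j\}$ is then a single closed orbit, with frequency $\Omega_j$ and angle variable $\theta_j$. The action $I_j(E)$ is the area of $\{H_j\le E\}$ divided by $2\pi$, so that $I_j(\mu_j)=1$.

Let $P_j$ project onto the lowest $N$ levels of $\hat H_j$ and let $\Delta=U^\dagger P_fU-P_0$. The many-body fidelity is the squared modulus of the determinant of the orbital overlaps. It equals the product of the $N$ eigenvalues of $P_0U^\dagger P_fUP_0=P_0-P_0\Delta^2P_0$ on the range of $P_0$. These lie in $[0,1]$, so that
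\begin{equation}
 \cF=\det\left(1-P_0\Delta^2P_0\right)\ge1-\operatorname{Tr}P_0\Delta^2P_0=1-\tfrac12\|\Delta\|_2^2 ,
 \label{eq:fid}
\end{equation}
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm.

To estimate $\Delta$ we use four standard results of semiclassical analysis \cite{Zworski,Dimassi,Robert}. Let $\Op(f)$ be the Weyl quantisation of $f(x,p)$, and let $\{f,g\}=f_pg_x-f_xg_p$. Let $\cS$ be the set of operators $\Op(f)+R$, where $f$ and each of its derivatives are bounded uniformly in $h$, and $\|R\|=O(h^k)$ for all $k$.

(i) The set $\cS$ is an algebra of uniformly bounded operators, with $\|\Op(f)\|\le\sup|f|+o(1)$ and $\Op(f)\Op(g)\in\Op(fg+\frac{h}{2i}\{f,g\})+h^2\cS$. It follows that
\begin{equation}
 [\cS,\cS]\subset h\cS,\qquad \Op(f)\Op(g)\Op(f)\in\Op(f^2g)+h^2\cS .
 \label{eq:calc}
\end{equation}

(ii) If $w$ is smooth and constant at large energies, then $w(\hat H)\in\Op(w(H))+h^2\cS$. Its symbol has an expansion to all orders in $h$. Each correction is a finite sum of derivatives $w^{(l)}(H)$, $l\ge1$, multiplied by polynomials in the derivatives of $H$.

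(iii) If $f$ is constant outside a compact set, then $U^\dagger\Op(f)U\in\Op(f\circ\Phi)+h^2\cS$. This is Egorov's theorem. It follows by solving the Heisenberg equation order by order in $h^2$ along the classical flow and bounding the remainder with Duhamel's formula. All corrections have compact support, so the polynomial growth of $V$ does no harm.

(iv) Near $\mu_j$ the eigenvalues $E_0<E_1<\dots$ of $\hat H_j$ obey the Bohr--Sommerfeld rule $I_j(E_k)=h(k+\frac12)+O(h^2)$ \cite{CdV}. That $k$ is the true index of the level is shown in Sec.~2.2 of Ref.~\cite{Deleporte}.

Throughout, $c$ and $C$ denote positive constants that do not depend on $N$. They can be chosen uniformly over any compact smooth family of protocols between admissible traps.

\section{Design and performance of shortcuts}
\label{sec:sta}

\subsection{Generalised scaling ansatz}

The mean-field description of the TG gas adds the term $\frac{\pi^2}{2}|\psi|^4$ to the potential \cite{Kolomeisky}. In the Thomas--Fermi limit it reduces to the continuity equation and the Euler equation $v_t+vv_x=-\partial_x(V+\pi^2\rho^2/2)$. We use these equations only to motivate an ansatz, and the proofs do not rely on them.

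Instead of a single scaling factor we give each fluid element its own trajectory $X(y,t)$, where $y\in[-1,1]$ and $X$ is smooth with $X_y>0$. The density is $\rho(X,t)=2\sqrt{1-y^2}/(\pi X_y)$ and the velocity is $X_t$. Solving the Euler equation for the potential gives
\begin{equation}
 V(X(y,t),t)=\mu(t)-\frac{2(1-y^2)}{X_y^2}-\int_0^yX_{tt}X_{y'}\,dy' ,
 \label{eq:V}
\end{equation}
where $\mu(t)$ interpolates smoothly between $\mu_0$ and $\mu_f$ and only affects a global phase. This is the fast-forward potential of Ref.~\cite{Jarzynski}, together with the underlying trap, written in Lagrangian coordinates. For $X=\zeta(t)\sqrt{2/\omega_0}\,y$ it is harmonic with $\omega^2=\omega_0^2/\zeta^4-\ddot\zeta/\zeta$, which is the familiar Ermakov shortcut \cite{Chen2010,Hasan}.

Each admissible trap defines a static map $X_j(y)$ through
\begin{equation}
 \int_{-\infty}^{X_j(y)}\rho_j\,dx=\frac2\pi\int_{-1}^y\sqrt{1-y'^2}\,dy' .
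\end{equation}
For both densities, the mass within a distance $d$ of an edge is $d^{3/2}$ times a smooth positive function. Its $2/3$ power is therefore a smooth coordinate, and $X_j$ is smooth with $X_j'>0$ up to $y=\pm1$. We require $X=X_0$ for $t\le0$ and $X=X_f$ for $t\ge T$, and Eq.~\eqref{eq:V} then returns $V_0$ and $V_f$ at these times. Outside the cloud any smooth continuation to a protocol is allowed. One is obtained by extending the difference between \eqref{eq:V} and an interpolation of $V_0$ and $V_f$ to a function with compact support in $x$ \cite{Seeley}.

The moving Fermi contour is parametrised by an angle $\sigma$ as
\begin{equation}
 y=-\cos\sigma,\qquad x=X(y,t),\qquad p=X_t+\frac{2\sin\sigma}{X_y}.
 \label{eq:contour}
\end{equation}
Its points follow exact classical trajectories if
\begin{equation}
 \dot\sigma=u(\sigma,t),\qquad u=\frac{2}{X_y^2}.
 \label{eq:u}
\end{equation}
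Indeed, differentiating Eq.~\eqref{eq:contour} then gives $\dot x=p$ and
\begin{equation}
 \dot p=X_{tt}-\frac{4y}{X_y^3}-\frac{4(1-y^2)X_{yy}}{X_y^4}=-V_x .
\end{equation}
Hence $\Phi(\Gamma_0)=\Gamma_f$ for every choice of $X$.

The function $u$ is smooth, positive, even and $2\pi$-periodic in $\sigma$. Conversely, any such function is a smooth function of $\cos\sigma$ \cite{Whitney}, and it defines a smooth map
\begin{equation}
 X(y,t)=x_c(t)+\int_0^y\left[\frac{2}{u(\arccos(-y'),t)}\right]^{1/2}dy' ,
 \label{eq:X}
\end{equation}
where $x_c$ interpolates smoothly between $X_0(0)$ and $X_f(0)$. We can therefore treat $u$ as the control. It has to equal $u_0=2/X_0'^2$ for $t\le0$ and $u_f=2/X_f'^2$ for $t\ge T$.

\subsection{Anharmonic traps}
\label{sec:construction}

In terms of $\sigma$ the angle variables of the two traps are $\theta_j(\sigma)=\Omega_j\int_0^\sigma d\sigma'/u_j(\sigma')$. They are odd and increasing, with $\theta_j(\pi)=\pi$. A trajectory that starts on $\Gamma_0$ at $\theta_0=\theta$ ends on $\Gamma_f$ at some angle $\theta_f=\phi(\theta)$. We now choose $u$ so that this angle map $\phi$ is a rigid rotation.

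The difficulty is that $u$ must be even, because right and left movers at the same position see the same density. It can be overcome geometrically. In flat coordinates $(\xi,\eta)$ the two families of movers travel along $\xi\mp\eta=\mathrm{const}$. We prescribe the world lines of the fluid elements in this plane, and take the curves that are Minkowski-orthogonal to them as the lines of equal time.

Let $\lambda(\eta)$ rise smoothly and monotonically from $0$ for $\eta\le0$ to $1$ for $\eta\ge\ell$, with $\lambda'\max|\theta_f-\theta_0|<1$. Since $|\theta_f-\theta_0|<\pi$, this is always possible with $\ell=4$. The world lines are $\xi=\Xi(\sigma,\eta)$ with
\begin{equation}
 \Xi(\sigma,\eta)=[1-\lambda(\eta)]\,\theta_0(\sigma)+\lambda(\eta)\,\theta_f(\sigma),
\end{equation}
whose partial derivatives satisfy $\Xi_\sigma>0$ and $|\Xi_\eta|<1$. The orthogonal curves $\eta(\sigma,\tau)$ solve
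\begin{equation}
 \frac{\partial\eta}{\partial\sigma}=\frac{\Xi_\sigma\Xi_\eta}{1-\Xi_\eta^2},\qquad \eta(0,\tau)=\tau .
 \label{eq:ode}
\end{equation}
The right-hand side is smooth and bounded, so the solution exists for all $\sigma$. Its derivative $\eta_\tau$ solves a homogeneous linear equation with initial value one and is therefore positive. The right-hand side is also odd about $\sigma=0$ and about $\sigma=\pi$. By uniqueness $\eta$ is even about both points, and hence $2\pi$-periodic. Finally, $\eta\equiv\tau$ for $\tau\le0$ and for $\tau\ge\ell$, where $\Xi_\eta$ vanishes.

For any $T>0$ we can pick a smooth function $\tau(t)$ with $\dot\tau>0$, such that $\tau=\Omega_0t$ for $t\le0$ and $\tau=\ell+\Omega_f(t-T)$ for $t\ge T$. Our shortcut is given by Eqs.~\eqref{eq:V} and \eqref{eq:X} with
\begin{equation}
 u(\sigma,t)=\dot\tau\,\frac{(1-\Xi_\eta^2)\,\eta_\tau}{\Xi_\sigma},
 \label{eq:sta}
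\end{equation}
evaluated at $\eta=\eta(\sigma,\tau(t))$. This function is smooth, positive, even and periodic. It equals $\Omega_0/\theta_0'=u_0$ for $t\le0$ and $\Omega_f/\theta_f'=u_f$ for $t\ge T$, as required.

To find its angle map, consider $\Theta(\sigma,t)=\Xi(\sigma,\eta)-\eta$, again with $\eta=\eta(\sigma,\tau(t))$. Equation~\eqref{eq:ode} gives
\begin{equation}
 \partial_\sigma\Theta=\frac{\Xi_\sigma}{1+\Xi_\eta},\qquad
 \partial_t\Theta=-(1-\Xi_\eta)\,\eta_\tau\dot\tau=-u\,\partial_\sigma\Theta ,
\end{equation}
so $\Theta$ is conserved along the trajectories \eqref{eq:u}. Since $\Theta=\theta_0$ at $t=0$ and $\Theta=\theta_f-\ell$ at $t=T$, we obtain
\begin{equation}
 \phi(\theta)=\theta+\ell .
 \label{eq:rigid}
\end{equation}
Classically, the protocol thus takes the microcanonical ensemble on $\Gamma_0$ exactly to the one on $\Gamma_f$.

\subsection{Many-body fidelity}
\label{sec:bound}

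We now prove our main result. \emph{For any two admissible traps and any $T>0$, the shortcut \eqref{eq:sta} satisfies}
\begin{equation}
 1-\cF\le\frac{C}{N^2}\qquad\text{for all }N,
 \label{eq:main}
\end{equation}
\emph{where $C$ depends on the protocol but not on $N$.} It suffices to treat large $N$. For later use we assume at first only that $\Phi(\Gamma_0)=\Gamma_f$.

We begin by expressing $\Delta$ through two bounded operators. Let $\chi(I)$ be smooth and nondecreasing, equal to $I-1$ near $I=1$, and constant on either side of an interval $|I-1|\le d$. We take $d$ so small that all orbits in this interval are regular closed loops. With $\hat I_j=I_j(\hat H_j)$ we define
\begin{equation}
 B=\chi(\hat I_0),\qquad A=U^\dagger\chi(\hat I_f)U .
\end{equation}
We label the eigenstates $e_n$ of $\hat H_0$ by the half-integers $n=k+\frac12-N$, so that the occupied ones have $n<0$. By (iv) the eigenvalues of $B$ are $\beta_n=hn+O(h^2)$ for $|n|\le c/h$. Since $\chi$ is monotonic and $h|n|<1$ for the occupied levels,
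\begin{equation}
 \beta_n\le-ch|n|\quad(n<0),\qquad \beta_n\ge ch\quad(n>0).
 \label{eq:gap}
\end{equation}
The same holds for $A$. The negative spectral projections of $B$ and $A$ are therefore $P_0$ and $U^\dagger P_fU$, and $\Delta$ is their difference.

By (ii) and (iii), $B\in\Op(b)+h^2\cS$ and $A\in\Op(a)+h^2\cS$, where $b=\chi(I_0(H_0))$ and $a=\chi(I_f(H_f))\circ\Phi$. Both functions are negative inside $\Gamma_0$, positive outside it and constant far away, and both vanish on $\Gamma_0$ with nonzero gradient. Hence $a=g^2b$ for a smooth positive function $g$ that is constant far away. On $\Gamma_0$ the Hamiltonian vector field of $b$ is $\partial_\theta$, so that of $a$ is $g^2\partial_\theta$. The latter is also the pullback of $\partial/\partial\theta_f$ under the canonical map $\Phi$. Therefore
\begin{equation}
 g^2=1/\phi'\quad\text{on }\Gamma_0 .
 \label{eq:g}
\end{equation}

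Next we interpolate between the two operators and show that the gap stays open. Put $W=A-B$ and $A_s=B+sW$ for $0\le s\le1$. The leading symbol of $A_s$ is $a_s=g_s^2b$ with $g_s=(1-s+sg^2)^{1/2}$, and Eq.~\eqref{eq:calc} gives
\begin{equation}
 A_s\in G_sBG_s+h^2\cS,\qquad G_s=\Op(g_s).
 \label{eq:congr}
\end{equation}
The operator $G_s$ is self-adjoint. It and its inverse are uniformly bounded, because $G_s\Op(1/g_s)=1+O(h)$. Substituting $v\to G_sv$ in the min--max principle shows that each min--max value of $G_sBG_s$ is the corresponding one of $B$ times a factor between $c$ and $C$, which is Ostrowski's argument \cite{Ostrowski}. The remainder in Eq.~\eqref{eq:congr} shifts these values by $O(h^2)$. By Eq.~\eqref{eq:gap}, $A_s$ thus has exactly $N$ negative eigenvalues $\alpha_n\le-ch|n|$, with orthonormal eigenvectors $v_n$, and the rest of its spectrum lies above $ch$.

The negative spectral projection $\Pi_s$ of $A_s$ is consequently smooth in $s$. With $Q_s=1-\Pi_s$ we have
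\begin{equation}
 \Delta=\int_0^1(Y_s+Y_s^\dagger)\,ds,\qquad Y_s=Q_s(\partial_s\Pi_s)\Pi_s .
 \label{eq:Delta}
\end{equation}
Differentiating $[A_s,\Pi_s]=0$ gives $(A_s-\alpha_n)Y_sv_n=-Q_sWv_n$. Writing $\ad W=[A_s,W]$, we also have $(\ad^kW)v_n=(A_s-\alpha_n)^kWv_n$. For every $k\ge0$ it follows that
\begin{equation}
 Y_sv_n=-(A_s-\alpha_n)^{-k-1}Q_s(\ad^kW)\,v_n ,
 \label{eq:Y}
\end{equation}
where the inverse is taken on the range of $Q_s$, on which $A_s-\alpha_n\ge|\alpha_n|$.

The size of $Y_s$ is decided by the order $r$ to which $a-b=(g^2-1)b$ vanishes on the Fermi contour. We can always write $a-b=w\,a_s^r$ with $r=1$ and a smooth function $w$ that is constant far away. If $\phi$ is a rotation, then $g^2-1$ vanishes on $\Gamma_0$ by Eq.~\eqref{eq:g}, and we can take $r=2$. In the first case $W\in\Op(w)A_s+h\cS$. In the second case Eq.~\eqref{eq:calc} gives $W\in A_s\Op(w)A_s+h^2\cS$, and we commute the left factor $A_s$ to the right. In both cases
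\begin{equation}
 W=\sum_{l=0}^rh^{r-l}R_lA_s^l,\qquad R_l\in\cS .
 \label{eq:W}
\end{equation}
A commutator with $A_s$ acts only on the $R_l$ and produces a factor $h$. Using $h\le C|\alpha_n|$ we find
\begin{equation}
 \|(\ad^kW)\,v_n\|\le Ch^k|\alpha_n|^r .
 \label{eq:ad}
\end{equation}

For the shortcut \eqref{eq:sta}, Eq.~\eqref{eq:rigid} allows $r=2$. Choosing $k=2$ in Eqs.~\eqref{eq:Y} and \eqref{eq:ad} gives
\begin{equation}
 \|Y_sv_n\|\le\frac{Ch^2}{|\alpha_n|}\le\frac{Ch}{|n|},\qquad
 \|Y_s\|_2^2\le Ch^2\sum_{n<0}\frac1{n^2}\le Ch^2 .
\end{equation}
Equations~\eqref{eq:Delta} and \eqref{eq:fid} now yield $1-\cF\le Ch^2$, which proves Eq.~\eqref{eq:main}.

No condition was imposed on the orbitals deep in the Fermi sea. They may be strongly mixed with each other, which leaves the Slater determinant unchanged. Those near the Fermi level are transported individually. For fixed $n$, Eq.~\eqref{eq:W} at $s=0$ gives $(A-\beta_n)e_n=O(h^2)$, while the nearby levels of $A$ are spaced by $h+O(h^2)$. The state $Ue_n$ therefore lies within $O(h)$ of the corresponding final eigenstate, up to a phase, and the sidebands of Ref.~\cite{Patra} have total weight $O(h^2)$.

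For the traps \eqref{eq:quartic} the construction depends smoothly on $\kappa$, which stays in a compact subset of $[0,1)$ when $\gamma N\ge1$. For given $\omega_f$ and $T$, a single constant $C$ thus covers all such $\gamma$ and $N$. In oscillator units the duration is at most $T(\gamma N)^{-1/3}$, so at fixed $\gamma$ the duration and the infidelity both tend to zero as the gas grows.

\subsection{Comparison with other protocols}
\label{sec:limit}

Every choice of $X$ in Eq.~\eqref{eq:V} is a perfect shortcut for the Thomas--Fermi mean field, so one may ask whether the special choice \eqref{eq:sta} is needed. To answer this we determine the large-$N$ fidelity of an arbitrary $N$-independent protocol between admissible traps. \emph{If $\Phi(\Gamma_0)\neq\Gamma_f$, then $\cF\to0$. Otherwise}
\begin{equation}
 \lim_{N\to\infty}\cF=\det(1-K^\dagger K),\qquad
 K_{mn}=\int_0^{2\pi}\frac{d\theta}{2\pi}\sqrt{\phi'(\theta)}\;e^{in\theta-im\phi(\theta)},
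 \label{eq:limit}
\end{equation}
\emph{where $m>0>n$ are half-integers. The limit equals one if and only if $e^{i\theta}\mapsto e^{i\phi(\theta)}$ is a M\"obius map of the circle.}

This is the form one would expect from the conformal field theory of a moving Fermi contour \cite{Das,Ruggiero}, where it is well known that M\"obius maps preserve the vacuum \cite{Pressley}. It is also the many-body counterpart of the sideband formula of Ref.~\cite{Patra}. We derive it here from the microscopic model.

Suppose first that $\Phi(\Gamma_0)\neq\Gamma_f$. The two curves enclose equal areas, so there is a phase-space point with $b<0<a$. A coherent state $v$ centred there is an approximate eigenvector of both $B$ and $A$, with these eigenvalues. Then $P_0v-v\to0$ and $U^\dagger P_fUv\to0$. One factor in the determinant \eqref{eq:fid} tends to zero, and so does $\cF$.

Now let $\Phi(\Gamma_0)=\Gamma_f$. We identify $e_n$ with the antiperiodic function $e^{in\theta}/\sqrt{2\pi}$ and write $D=-i\partial_\theta$. On the unused modes $n<-N$ we extend both $A/h$ and $B/h$ by $D$. This leaves $\Delta$ unchanged and turns $P_0$ into the projection $P$ onto all negative modes.

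We need the known fact \cite{Deleporte} that, for suitable phases of the $e_n$,
\begin{equation}
 \Op(f)\,e_n\to f|_{\Gamma_0}\,e_n\qquad\text{for fixed $n$ and $f$},
 \label{eq:toeplitz}
\end{equation}
and we include a short proof. Let $Z=\Op(z)$, where $z$ is smooth, has compact support and equals $e^{i\theta}$ on $\Gamma_0$. A symbol that vanishes on $\Gamma_0$ is divisible by $b$, so its quantisation lies in $\cS B+h\cS$ and is $O(h)$ on $e_n$. Applying this to $\{b,z\}-iz$ and to $|z|^2-1$ gives $(B-\beta_n-h)Ze_n=O(h^2)$ and $Z^\dagger Ze_n=e_n+O(h)$. The phases can therefore be chosen so that $Ze_n=e_{n+1}+O(h)$ and $Z^\dagger e_{n+1}=e_n+O(h)$. This proves Eq.~\eqref{eq:toeplitz} when $f|_{\Gamma_0}$ is a trigonometric polynomial. The general case follows by uniform approximation and the norm bound in (i).

Equation~\eqref{eq:congr} at $s=1$ reads $A/h=G_1^2B/h+G_1[B,G_1]/h+O(h)$. With Eq.~\eqref{eq:toeplitz} it gives
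\begin{equation}
 (A/h)\,e_n\to(ng^2-ig\,\partial_\theta g)\,e_n=gDg\,e_n,\qquad g=(\phi')^{-1/2}.
\end{equation}
The operator $gDg$ has the complete set of eigenfunctions $\sqrt{\phi'/2\pi}\,e^{im\phi}$, with half-integer eigenvalues $m$. Let $P_\phi$ project onto those with $m<0$. The $e_n$ span a core of $gDg$, so $A/h$ converges to it in the strong resolvent sense. All these operators have a common gap around zero, and hence $\Delta\to P_\phi-P$ strongly (Theorems VIII.25 and VIII.20 of Ref.~\cite{Reed}).

To take the limit of the determinant we need convergence in the Hilbert--Schmidt norm. We use Eqs.~\eqref{eq:Y} and \eqref{eq:ad} with $r=1$ and $k=3$, together with $\|A_s(A_s-\alpha_n)^{-1}Q_s\|\le1$. This gives $\|A_sY_sA_sv_n\|\le Ch^2/|n|$, and so $\|A_sY_sA_s\|_2\le Ch^2$. Moreover $BA_s^{-1}$ is uniformly bounded, since $B\in\cS A_s+h\cS$ and $\|A_s^{-1}\|\le C/h$. It follows that
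\begin{equation}
 \sum_{m,n}\beta_m^2\beta_n^2|\Delta_{mn}|^2=\|B\Delta B\|_2^2\le Ch^4 .
\end{equation}
For fixed $L$ and large $N$, the entries with $\max(|m|,|n|)\ge L$ therefore contribute at most $C/L^2$ to $\|\Delta\|_2^2$. The finitely many other entries converge, so $\Delta$ converges in the Hilbert--Schmidt norm and $\Delta^2$ in the trace norm. Since $P(P_\phi-P)^2P=P(1-P_\phi)P=K^\dagger K$, Eq.~\eqref{eq:limit} follows from Eq.~\eqref{eq:fid}.

The limit is one exactly when $K=0$, that is, when $P\le P_\phi$. Complex conjugation exchanges positive and negative modes, so this forces $P=P_\phi$. The positive modes then span a space that is invariant under multiplication by $e^{i\phi}$, and so $e^{i\phi}$ extends holomorphically to the unit disc. It has modulus one and winding number one on the circle, and is therefore a M\"obius map $e^{i\nu}(z-z_0)/(1-\bar z_0z)$ of $z=e^{i\theta}$. Conversely, for such a map $\sqrt{\phi'}\,e^{i\phi/2}$ is proportional to $z^{1/2}/(1-\bar z_0z)$. All eigenfunctions with $m>0$ then contain only positive modes, and $K=0$. This completes the proof.

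As an example, apply the potential of Refs.~\cite{Jarzynski,Patra} at the Fermi level. This amounts to $X(y,t)=\tilde X(y,t/T)$ for a fixed path $\tilde X$. As $T\to0$ the flow \eqref{eq:u} tends to the identity, so $\phi\to\theta_f\circ\theta_0^{-1}$ together with its derivatives. For even traps this map fixes $0$, $\pi/2$ and $\pi$, and it is a M\"obius map only if it is the identity. In that case $u_f\propto u_0$ and $X_f=\zeta X_0$ for a constant $\zeta$. For the traps \eqref{eq:quartic} with fixed $0<\kappa<1$ this would require $\omega_f^2/\omega_0^2=\zeta^{-4}=\zeta^{-6}$, which is impossible for $\omega_f\neq\omega_0$. Some $K_{mn}$ is thus nonzero for all sufficiently short $T$. The fidelity of that protocol stays bounded away from one as $N\to\infty$, whereas for the same traps and duration the shortcut \eqref{eq:sta} obeys Eq.~\eqref{eq:main}.

\subsection{Ramps of the trap frequency}
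\label{sec:ramp}

The shortcut \eqref{eq:sta} requires control over the shape of the potential. We finally show that this can be dispensed with if $T$ is allowed to grow as an arbitrarily small power of $N$. \emph{Let $V(x,s)$, with $s=t/T$, be a protocol that is admissible for every $s\in[0,1]$ and independent of $s$ near $s=0$ and $s=1$. For every $\delta>0$ and every $k$,}
\begin{equation}
 1-\cF\le C_{k,\delta}\,N^{-k}\qquad\text{whenever}\quad N^\delta\le T\le N^{1/\delta}.
 \label{eq:ramp}
\end{equation}

This does not follow from the usual adiabatic criterion. The gap is of order $h$, so that criterion asks for $T\gg N$. We instead construct a quantum version of the classical adiabatic invariant to all orders \cite{Lenard}. An invariant $J$ has to satisfy $(\epsilon\partial_s+\mathcal L)J=0$, where $\epsilon=1/T$ and $\mathcal L=(i/h)[\hat H,\cdot\,]$.

We work with Weyl symbols as formal power series in $h$. Let $I(s,x,p)$ be the instantaneous action and $\hat I$ the corresponding function of $\hat H$. Let $\mathcal Y$ be the set of series whose coefficients are real and smooth, are supported in the shell $|I-1|\le d$, and vanish near $s=0$ and $s=1$. The operator $\mathcal L$ preserves $\mathcal Y$ and acts on it as $\Omega\partial_\theta+O(h^2)$. By (ii), a function $w(s,\hat I)$ has a series with leading term $w(s,I)$, and this series is annihilated by $\mathcal L$. Writing $\langle\cdot\rangle$ for the average over $\theta$, we have $\partial_sI=(\partial_sV-\langle\partial_sV\rangle)/\Omega$ at fixed $(x,p)$, and so $\langle\partial_sI\rangle=0$.

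We claim that every $q\in\mathcal Y$ can be written as
\begin{equation}
 q=\mathcal Lf+\partial_s\big[w(s,\hat I)\big],\qquad f\in\mathcal Y,
 \label{eq:homol}
\end{equation}
where $w$ is a series of functions that are supported in $|I-1|\le d$, vanish near $s=0$ and do not depend on $s$ near $s=1$. At leading order take $w(s,I)=\int_0^s\langle q\rangle(s',I)\,ds'$. Then $q-\partial_s[w(s,I)]=q-\langle q\rangle-w_I\partial_sI$ has zero average, and it equals $\Omega\partial_\theta f$ for a unique $f$ with zero average. What remains of Eq.~\eqref{eq:homol} lies in $h\mathcal Y$, and the claim follows by iteration.

Starting from $f_0=\chi(\hat I)$, we apply Eq.~\eqref{eq:homol} to $q=-\partial_sf_l$ to define $f_{l+1}$ and $w_l$ for $l=0,1,\dots$. Here $w_0=O(h)$, because $\langle\partial_s\chi(I)\rangle=0$. By construction
\begin{equation}
 J=\sum_{l=0}^{M}\epsilon^lf_l+\sum_{l=0}^{M-1}\epsilon^lw_l(s,\hat I)
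 \qquad\text{satisfies}\qquad
 (\epsilon\partial_s+\mathcal L)J=\epsilon^{M+1}\partial_sf_M .
\end{equation}
We truncate the series at order $h^M$ and quantise, which adds an error of norm $O(h^M)$ to this equation. Up to errors of the same size, $J=B$ at $s=0$ and $J=\tilde\chi(\hat I_f)$ at $s=1$, where $\tilde\chi=\chi+\sum_l\epsilon^lw_l(1,\cdot)$. Integrating the Heisenberg equation over the time $T$ gives
\begin{equation}
 \big\|U^\dagger\tilde\chi(\hat I_f)U-B\big\|\le C\left(T^{-M}+TN^{-M}\right)\le CN^{-k'} ,
 \label{eq:inv}
\end{equation}
where $k'>1$ can be made as large as we wish by increasing $M$.

By Eqs.~\eqref{eq:gap} and \eqref{eq:inv}, $\tilde\chi(\hat I_f)$ has exactly $N$ negative eigenvalues for large $N$. The function $\tilde\chi-\chi$ and its derivative are $O(h+\epsilon)$, so $\tilde\chi$ changes sign only once. These $N$ eigenvalues therefore belong to the lowest $N$ levels of $\hat H_f$, and the negative spectral projection is $P_f$. A perturbation of size $N^{-k'}$ across a gap of size $c/N$ changes this projection by $\|\Delta\|\le CN^{1-k'}$. Since $\Delta$ has rank at most $2N$, Eq.~\eqref{eq:fid} gives $1-\cF\le CN^{3-2k'}$, which proves Eq.~\eqref{eq:ramp}.

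This result applies directly to the problem of Ref.~\cite{Hasan}. Fix $\gamma>0$, $\omega_f$ and $t_f$, and let $\omega(t)>0$ be any smooth ramp that is constant near both ends. By Eq.~\eqref{eq:quartic} we have $T\simeq t_f(\gamma N)^{1/3}$, and the bound \eqref{eq:ramp} is uniform as $\kappa\to0$. The infidelity therefore decays faster than every power of $N$, however short $t_f$ is. The same is true if the ramp is compressed to $t_f=N^{-1/3+\delta}$. The physical reason is that the quartic term makes the motion at the Fermi level faster as atoms are added. There is no conflict with the simulations of Ref.~\cite{Hasan}, which concern moderate $N$ and ramps that are only finitely smooth at their ends. The loss of fidelity with $N$ seen there is, however, not an unavoidable feature of anharmonic traps.

\section{Conclusion}
\label{sec:conclusion}

We have constructed a local STA that takes a TG gas between two admissible traps in any prescribed time, with a many-body infidelity of at most $C/N^2$. It requires the mean-field flow to transport both the Fermi contour and its angle variable, and the second condition is met by solving Eq.~\eqref{eq:ode}. Protocols that meet only the first condition have the limiting fidelity \eqref{eq:limit}, which is below one unless their angle map is a M\"obius map. When only the frequency of a quadratic-plus-quartic trap can be varied, smooth ramps of fixed duration give an infidelity that vanishes faster than any power of $N$.

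Our bounds establish the scaling with $N$. We have not evaluated their constants, which depend on the traps, the duration and the interpolating functions. They therefore do not determine the particle number beyond which these protocols outperform the variational ones, and this calls for a numerical study. The free functions $\lambda$ and $\tau$ could be used to reduce the constant or the strength of the potential. It remains open whether the frequency alone can give $\cF\to1$ at fixed $T$, and whether the construction extends to finite interaction strengths.

\end{document}
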